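\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

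\title{Moduli of elliptic surfaces with a multisection: the boundary in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inchiostro and Zhao listed candidates for the fibers and singularities on the boundary of the KSBA moduli stack of elliptic surfaces with a bisection. We allow multisections of any degree $n$, and determine exactly which fibers and singularities occur. For $n=2$ this removes some entries from their lists and adds others. We also prove a global converse: over base curves of genus zero, the compactification consists precisely of the stable, d-semistable pairs assembled from our local models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stable degenerations of elliptic surfaces with a section have been described in detail \cite{LaN02,Bru15,AB21,Inc20,ABE22}. Much less is known when there is no section. Inchiostro and Zhao \cite{IZ25} treated surfaces with a bisection, by dividing by the fiberwise involution and applying \cite{ISZ25} to the quotient. Their main theorem shows that every limit is fibered over a nodal curve, and lists candidates for its fibers and singularities. It leaves open which candidates occur \cite[Remark 3.6]{IZ25}. Their method also needs the involution, which a multisection of higher degree does not provide.

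This paper gives an exact classification in every degree, and then decides which global surfaces are limits when the base has genus zero.

\subsection*{Elliptic surfaces with a multisection}
Fix $n\ge1$. An \emph{elliptic surface of degree $n$} is a smooth projective surface $X$ with a genus one fibration $f\colon X\to C$, whose singular fibers are irreducible and nodal, together with a divisor $B$ of degree $n$ on the fibers. Let $F$ be the sum of the singular fibers. Let $R$ be the \emph{hyperflex divisor} of $B$, that is, the closure of
\[
\{x\in X_c \ :\ X_c \text{ is smooth and } nx\sim B|_{X_c}\}.
\]
For $n=1$ this is a section. For $n=2$ it is the ramification divisor used in \cite{IZ25}.

Put $g=g(C)$ and $d=\chi(\cO_X)$, and assume $2g-2+d\ge0$ and $(g,d)\neq(1,0)$. For $0<\epsilon_1\ll\epsilon_2\ll1$, let $\Mb_{n,g,d}$ be the closure of the locus of pairs $(X,\epsilon_1R+\epsilon_2F)$ in the KSBA moduli stack. The stack studied in \cite[\S3]{IZ25} is an irreducible component of some $\Mb_{2,g,d}$.

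The answer involves the following conic bundles over a disc with coordinate $s$. We call them \emph{blocks}, and we call the curve $z=0$ their \emph{boundary}:
\begin{gather*}
\sA(k)\colon\ xy=s^kz^2\quad(k\ge0),\\
\sD(0)\colon\ x^2-sy^2=yz,\qquad\qquad \sD(k)\colon\ x^2-sy^2=s^{k-1}z^2\quad(k\ge1).
\end{gather*}
They are smooth for $k\le1$. For $k\geq 2$ their singularities are $A_{k-1}$ and $D_k$ respectively, where $D_2=2A_1$ and $D_3=A_3$. An \emph{$e$-gon} is a nodal cycle of $e$ rational curves.

\begin{theorem}\label{thm:main}
Let $(X,\epsilon_1R+\epsilon_2F)$ be a point of $\Mb_{n,g,d}$. There is a morphism $X\to C$ to a nodal curve, with one-dimensional fibers, which is flat over $C^{\rm sm}$. The general fiber over a component $G$ of $C$ is either smooth or an $n$-gon; in the second case we call $G$ \emph{polygonal}. Let $p\in G$.
\begin{enumerate}
\item Suppose that $p\in C^{\rm sm}$ and $G$ is not polygonal. Near $X_p$, the surface $X$ is the ample model of a relatively nef line bundle of degree $n$ on a smooth elliptic surface with a non-multiple Kodaira fiber $\sum m_i\Theta_i$. Thus there are integers $l_i\ge0$ with $\sum m_il_i=n$, and $X$ is obtained by contracting the $\Theta_i$ with $l_i=0$.
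\item Suppose that $p\in C^{\rm sm}$ and $G$ is polygonal. Near $X_p$, the surface $X$ consists of blocks glued along their boundaries in one of two ways:
\begin{itemize}
\item[(A)] a cycle of $n$ blocks $\sA(k_i)$;
\item[(D)] a possibly empty chain of blocks $\sA(k_i)$ over the double cover $\sigma^2=s$. Each end is closed either by a block $\sD(k_i)$, or by identifying $\sigma$ with $-\sigma$ on the boundary curve, which creates a pinch point. The numbers of blocks satisfy $2\,\#\sA+\#\sD=n$.
\end{itemize}
If $n$ is odd, then all $k_i$ are zero.
\item Suppose that $p$ is a node. On either branch of $C$, the fiber over $p$ is one of the following:
\begin{itemize}
\item[(a)] a smooth genus one curve, with multiplicity dividing $n$;
\item[(b)] $\bP^1$, with multiplicity $2,3,4$ or $6$;
\item[(c)] an $e$-gon with $e\mid n$ and multiplicities $\frac ne\ord(\lambda\kappa^i)$, $i\in\bZ/e$. Here $\kappa\in\mu_e$, and $\lambda\in\mu_e$ for $n$ odd, $\lambda\in\pm\mu_e$ for $n$ even;
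\item[(d)] a chain of smooth rational curves with multiplicities $2\ord(\beta^i)$. Here $\beta\in\mu_n$, and $i$ runs through either the even or the odd integers in $[0,n]$.
\end{itemize}
\end{enumerate}
\end{theorem}

The divisors $R$ and $F$ are also determined: see Proposition \ref{prop:kodaira} for (1), Proposition \ref{prop:models} for (2), and Definition \ref{def:standard} for (3). No entry of the theorem can be removed.

\begin{theorem}\label{thm:sharp}
For every $n$, each case of Theorem \ref{thm:main}, with any allowed values of its discrete parameters, occurs in $\Mb_{n,0,d}$ for some $d$. Moreover, it occurs on an irreducible component whose very general member has no multisection of degree less than $n$.
\end{theorem}

\subsection*{The surfaces on the boundary}
Call a fibered triple $(X,R,F)\to C$ \emph{locally standard} if it is locally on $C$ isomorphic to one of the local models just mentioned. Call it \emph{stable} if, for all $\epsilon>0$, the divisor $K_X+\epsilon F$ is numerically the pullback of an ample class. A third condition, \emph{d-semistability}, concerns only the polygonal components (Definition \ref{def:dss}). A component of $C$ is \emph{isotrivial} if the $j$-invariant is constant on it; the value $\infty$ is allowed.

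\begin{theorem}\label{thm:global}
Every point of $\Mb_{n,g,d}$ is stable, locally standard and d-semistable. Conversely, let $(X,R,F)\to C$ have these three properties. Assume that each connected component of the union of the isotrivial components of $C$ has arithmetic genus zero. Then $(X,\epsilon_1R+\epsilon_2F)$ lies in $\Mb_{n,g,d}$, where $g=p_a(C)$ and $12d$ is the number of fibers in $F$, counted with multiplicity.

In particular, the three properties characterize the points of $\Mb_{n,0,d}$. For every $n$ and every $g\ge1$, the converse is false without the assumption on isotrivial components.
\end{theorem}

The case $(g,d)=(0,2)$ is that of genus one fibered K3 surfaces, and includes the hyperelliptic K3 surfaces of \cite[\S4]{IZ25}. We give no criterion when an isotrivial subcurve has positive genus. Nor do we determine which irreducible components of $\Mb_{n,g,d}$ contain a given pair.

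\subsection*{Elliptic surfaces with a bisection}
Setting $n=2$ in Theorems \ref{thm:main} and \ref{thm:sharp}, and deleting vertices from the affine Dynkin diagrams, gives the following.

\begin{corollary}\label{cor:two}
For limits of elliptic surfaces with a bisection and no section, exactly the following occur.
\begin{enumerate}
\item Singular fibers over smooth points of non-polygonal components:
\begin{center}
\begin{tabular}{|l|l|}\hline
Fiber & Singularities of $X$ on the fiber\\ \hline
irreducible nodal & none, or $A_k$ $(k\geq1)$\\
cuspidal & none, $A_1$, $A_2$, $D_k$ $(k\ge4)$, $E_6$, $E_7$, $E_8$\\
$2$-gon & $A_k+A_l$ $(k,l\ge0)$\\
two tangent curves & none, $A_1$, $A_k$ $(k\ge3)$, $D_k$ $(k\ge4)$, $E_6$\\
double $\bP^1$ & $D_k+D_l$ $(k,l\ge2)$, $A_1+A_5$, $A_7$, $A_1+D_6$, $D_8$, $A_1+E_7$\\ \hline
\end{tabular}
\end{center}
\item Over smooth points of polygonal components: $\sA(k)\cup\sA(l)$, or $\sD(k)\cup\sD(l)$, or a single $\sA(k)$ with two pinch points, for any $k,l\ge0$.
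\item Over nodes: a smooth genus one curve of multiplicity $1$ or $2$; $\bP^1$ of multiplicity $2,3,4$ or $6$; an irreducible nodal curve of multiplicity $2$ or $4$; a $2$-gon with multiplicities $(1,1)$, $(1,2)$ or $(2,2)$; two copies of $\bP^1$ meeting once, with multiplicities $(2,2)$.
\end{enumerate}
\end{corollary}

This differs from \cite[Theorems 3.3--3.5 and Table 1]{IZ25} in both directions. The singularities $J_{k,0}$ and $E_{6k+1}$ with $k\ge2$ never occur. Neither does $E_7$ on a non-normal component, nor do the multiplicities $8$, $(2,4)$ and $(4,4)$. On the other hand, several cases that do occur are absent from those statements. Among them are $A_k$ with $k\ge4$ on a tacnodal fiber, the fiber of $\sD(0)\cup\sD(2)$ with one reduced and one double component, and the multiple irreducible nodal fibers over nodes.

\subsection*{Earlier work}
That limits are fibered over nodal curves is not the new point here. For a related stability condition, it is proved for log Calabi--Yau fibrations of any dimension in \cite{IZ26}. Section \ref{sec:limits} follows the strategy of \cite{ISZ25}, in which one first contracts the base and then lifts the contraction. It also uses the purity argument of \cite{AV02} and the Tate curve of \cite{DR73}.

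Over a discrete valuation ring, minimal genus one models of degree at most four are described as contractions of Kodaira fibers in \cite{Sad10}; see also \cite{HU26}. The term d-semistable is adapted from \cite{Fri83}. Theorem \ref{thm:global} has antecedents in the smoothing results for genus zero relative and twisted stable maps \cite{Gat02,AB23}. Smoothing first near the contracted components of a map, and the obstruction coming from contracted components of positive genus, both appear in \cite{RS23}.

\subsection*{Outline of the paper}
Section \ref{sec:limits} constructs the limits. Section \ref{sec:local} classifies them locally over the base, and smooths each local model. Section \ref{sec:global} proves the three theorems. We use the following conventions.
\begin{itemize}
\item We work over $\mathbb C$, and local statements refer to the analytic topology.
\item $\Delta$ is a disc with coordinate $t$, which we shrink freely. \emph{Base change} means $t\mapsto t^k$. A family over the punctured disc is assumed to extend to some projective family over $\Delta$.
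\item We use the threefold minimal model program and the basepoint-free theorem for projective morphisms over analytic germs \cite{KM98,Nak87,Fuj22}. We also use Brieskorn's theorem that a deformation of Du Val singularities has a simultaneous minimal resolution after base change \cite[\S4.3]{KM98}.
\end{itemize}

\section{Stable limits of elliptic surfaces with a multisection}\label{sec:limits}

\subsection{The moduli stack of the fibers}\label{sec:N}
On a smooth fiber $E$, the divisor $R$ is a coset of $E[n]$. Let $\cN$ be the normalization of the closure of the locus of pairs $(E,E[n])$ in $[\Mb_{1,n^2}/S_{n^2}]$. It is a smooth proper Deligne--Mumford curve whose coarse space is the $j$-line. Near $j_0$ it has a chart $[\bD/\Gamma]$, where the finite group $\Gamma$ acts through a character on a disc $\bD$ with coordinate $\tau$. Write $(\cE,\cE[n])\to\bD$ for the universal family and $E$ for its central fiber.

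If $j_0\ne\infty$, then $\cE$ is the universal deformation of $E$, and $\Gamma=\Aut(E,E[n])=E[n]\rtimes\Aut(E,0)$.

If $j_0=\infty$, then $\cE$ is the Tate curve $\mathbb C^*/\tau^{n\bZ}$, and $E$ is an $n$-gon. Its component $E_i$ has coordinate $z_i=z/\tau^i$, and the marked points on it are $z_i^n=1$. Near the nodes, $\cE$ has equations $z_i\cdot z_{i+1}^{-1}=\tau$. The group $\Gamma$ consists of the maps
\begin{equation}\label{eq:gamma}
(z,\tau)\longmapsto(\alpha\tau^\nu z^{\pm1},\beta\tau),\qquad \alpha,\beta\in\mu_n,\quad \nu\in\bZ/n .
\end{equation}
It acts faithfully on $E$. It is exactly the subgroup of $\Aut(E,E[n])$ preserving the line in $H^0(E,T^1_E)$ defined by the Tate curve. Indeed, $\Gamma$ realizes all rotations and reflections of the $n$-gon, and a map $z_i\mapsto\lambda_iz_i$ preserves the line if and only if $\lambda_i/\lambda_{i+1}$ is independent of $i$.

Let $J\to C$ be the Jacobian of an elliptic surface of degree $n$, and let $J[n]$ be its sheaf of $n$-torsion sections. Multiplication by $n$ is \'etale and surjective on the smooth locus of $J\to C$, so $R$ has local sections at every point of $C$. Hence $(X,R)$ is the twist of $J$ by a $J[n]$-torsor. Conversely, every such twist is an elliptic surface of degree $n$: the classes $\cO(nx)$, $x\in R$, define a section of $R^1f_*\cO^*$, and this lifts to a line bundle because $H^2(C,\cO^*)=0$. Since $H^1(C,J[n])$ is finite, the surfaces with given $n,g,d$ form finitely many families.

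\subsection{Standard families}
Let $S\to\Delta$ be a family of nodal curves which is smooth over $t\ne0$. It may be proper, or a germ at a point of $S_0$.

\begin{defn}\label{def:standard}
A \emph{standard family} over $S$ consists of a locally projective morphism $f\colon\cX\to S$ from a normal threefold, a horizontal divisor $\cR$, and $\cF=f^*\Sigma$. Here $\Sigma\subset S$ is a reduced curve meeting $S_0$ in a finite set $P$ of smooth points. We require the following.
\begin{itemize}
\item[(S1)] Away from $\Sigma$ and the nodes of $S_0$, the pair $(\cX,\cR)$ is pulled back from $\cN$. Over $S\setminus S_0$ the threefold $\cX$ is smooth, and its singular fibers are the fibers over $\Sigma$, which are irreducible and nodal.
\item[(S2)] Near a node, $S=S'/\mu_r$, where $S'=\{uv=t^\ell\}$ and $\mu_r$ acts on $(u,v)$ with weights $(1,-1)$. There are an injection $\mu_r\to\Gamma$ and an equivariant map $\tau\colon(S',0)\to(\bD,0)$ with $(\cX,\cR)=\tau^*(\cE,\cE[n])/\mu_r$.
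\item[(S3)] Near $p\in P$, the morphism $f$ is flat, $K_\cX\sim0$, and $(X_0,\frac16X_p)$ is slc. The divisor $\cR$ is $\bQ$-Cartier and $f$-ample, and is the hyperflex divisor of a Weil divisor $B$.
\end{itemize}
\end{defn}

These conditions are preserved by base change, and by multiplying $t$ by a unit of $\cO_S$. For small $t\neq0$, the curve $S_t$ is transverse to $\Sigma$, so $X_t$ is smooth.

A standard family over a given $S$ is determined by its restriction to $t\ne0$. Outside a finite subset of $S$ this holds because $\cN$ is separated. The rest is recovered as $\operatorname{Proj}\bigoplus_k f_*\cO(k\cR)$.

Let $H\subset S$ be the closure of a general fiber of $j$. Outside a finite subset of $S$ the fibration is semistable, and its Hodge bundle has class $\frac1{12}H$. Therefore
\begin{equation}\label{eq:cbf}
K_\cX\sim_\bQ f^*\big(K_S+\tfrac1{12}H\big).
\end{equation}
So for $S$ proper, the central fiber is stable if and only if $K_S+\frac1{12}H+\epsilon\Sigma$ is relatively ample for all $\epsilon>0$.

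\subsection{Existence of standard limits}

\begin{prop}\label{prop:base}
Consider a family of elliptic surfaces of degree $n$ over the punctured disc. After base change, the base curves extend to a family of nodal curves $S\to\Delta$ such that:
\begin{enumerate}
\item the closure $\Sigma$ of the discriminant meets $S_0$ in a set $P$ of smooth points, and $j$ is a morphism on $S\setminus P$;
\item near $p\in P$ the Jacobian has an equation $y^2=x^3+a_4x+a_6$, where $a_4,a_6$ have no common zero outside $p$, and $\min(3\ord_p a_4|_{S_0},\,2\ord_p a_6|_{S_0})<12$;
\item $K_S+\frac1{12}H+\epsilon\Sigma$ is relatively ample for all $\epsilon>0$.
\end{enumerate}
\end{prop}

\begin{proof}
After base change there is a nodal model on which $j$ is a morphism, $\Sigma$ consists of disjoint sections in the smooth locus, and the Jacobian is semistable at the generic points of the central fiber. Give each component $G$ the weight $\frac1{12}H\cdot G$. Contract rational tails of weight less than $1$ one at a time; each contraction adds the weight of the tail to its neighbor. Then contract the rational bridges of weight $0$ which miss $\Sigma$. Call the result $S$. The curves contracted to nodes miss $\Sigma$ and have constant $j$, so (1) holds near the nodes.

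At a smooth point $p$, the Hodge bundle and the coefficients $a_4,a_6$ extend from the punctured neighborhood. The curve $H$ is a general member of the pencil spanned by $a_4^3$ and $a_6^2$. So the minimum in (2) equals $(H\cdot S_0)_p$. This is the degree of $j$ on the tree contracted to $p$, which is less than $12$.

We claim that if $a_4(p)=a_6(p)=0$, then $p\in\Sigma$. Otherwise the preimage of the cuspidal discriminant curve under the finite map $(a_4,a_6)\colon(S,p)\to(\mathbb C^2,0)$ is $S_0$. The local group $\pi_1(S\setminus S_0)=\bZ$ then maps onto a subgroup of finite index in the braid group on three strands, which is impossible. This proves the claim, and hence (1).

By construction, $K_S+\frac1{12}H$ is nef. If $S_0$ is reducible, this divisor has degree zero only on bridges of weight $0$ and on tails of weight $1$. The remaining bridges of weight $0$ meet $\Sigma$. So does a tail of weight $1$: contract it and apply the claim. If $S_0$ is irreducible and the degree is zero, then $(g,d)=(0,2)$ and $\Sigma\ne\emptyset$. This proves (3).
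\end{proof}

\begin{prop}\label{prop:extend}
If $S$ satisfies (1) and (2) of Proposition \ref{prop:base}, then after base change the family extends to a standard family over $S$.
\end{prop}

\begin{proof}
\emph{Step 1: away from $P$.} Near a point of $S_0\setminus P$, the map $S\setminus S_0\to\cN$ lands in a chart $[\bD/\Gamma]$. It defines a $\Gamma$-torsor and a bounded equivariant function $\tau$ on it. After a sufficiently divisible base change, the torsor is unramified along each branch of $S_0$. At a smooth point it is then trivial, and $\tau$ extends. This gives (S1).

At a node $xy=t^k$, the loops around the two branches differ by $k$ times the vanishing cycle. So the monodromy of the vanishing cycle has order $r$ dividing $k$. The torsor becomes trivial on $uv=t^{k/r}$, where $x=u^r$ and $y=v^r$, and $\tau$ extends there. This gives (S2).

\emph{Step 2: a discrepancy estimate.} Let $p\in P$, with local coordinates $(s,t)$. The family $\cX^\circ\to S\setminus p$ just constructed has canonical singularities. Its canonical sheaf is generated by $\Omega=\omega\wedge ds\wedge dt$, where $\omega$ corresponds to $dx/y$ on the Weierstrass model $\cJ$.

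By (2), the surface $J_0$ is either a minimal Weierstrass model, or is $y^2=x^2(x+c(s))$ with $\ord c\le1$. In both cases $(J_0,\frac16J_p)$ is slc. In the first case this follows from Kodaira's list. In the second, the normalization and the conductor are smooth, and the conductor has degree $2$ on the fibers.

By inversion of adjunction \cite{Kaw07}, the pair $(\cJ,J_0+\frac16\{s=0\})$ is lc near $J_p$. Since $\cJ\setminus J_0$ is smooth, the pair becomes klt when its boundary is multiplied by any $\theta<1$. Hence $|\Omega|^2|t|^{-2\theta}|s|^{-\theta/3}$ is integrable over the preimage in $\cJ$ of a neighborhood of $p$. The smooth fibers of $\cX^\circ$ are torsors under those of $\cJ$, so the corresponding integral on $\cX^\circ$ has the same value. Letting $\theta\to1$, we obtain
\begin{equation}\label{eq:disc}
1+\ord_Z\Omega\ \ge\ \ord_Zt+\tfrac16\ord_Zs
\end{equation}
for every prime divisor $Z$ on a smooth model over this neighborhood. In particular, $\ord_Z\Omega>0$ if $Z$ maps to $p$.

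\emph{Step 3: filling in.} Resolve a projective compactification of $\cX^\circ$ over $S$, and take a relative minimal model $W$. The divisor of $\Omega$ on $W$ is effective and relatively nef. It vanishes over $S\setminus p$, because $\cX^\circ$ is canonical with trivial canonical class. So it is supported over $p$. By the negativity lemma on a general relatively ample surface in $W$, it is zero. By \eqref{eq:disc}, the threefold $W$ has no divisor over $p$.

Let $\cX$ be the relative canonical model of $(W,\epsilon\cR)$ for small $\epsilon$. It agrees with $\cX^\circ$ over $S\setminus p$, since there $\cR$ is relatively ample and avoids the singularities. It is canonical with $K_\cX\sim0$, and has no divisor over $p$. It is therefore Cohen--Macaulay with one-dimensional fibers, hence flat over $S$. Finally, \eqref{eq:disc} says that $(\cX,X_0+\frac16\{s=0\})$ is lc, and adjunction gives (S3).
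\end{proof}

\section{Classification of the fibers}\label{sec:local}

In this section $\cX\to S$ is a standard family over a germ $(S,p)$.

\subsection{Fibers over the nodal locus}

\begin{prop}\label{prop:nodes}
The fibers that occur in (S2) are exactly those listed in Theorem \ref{thm:main}(3).
\end{prop}

\begin{proof}
Let $\gamma$ generate the image of $\mu_r$. Every $\gamma\in\Gamma$ is possible, with $\tau$ a suitable power of $u$. The reduced fiber is $E/\langle\gamma\rangle$. The coordinate on a branch of $S_0$ is $u^r$, and the ramification index of the quotient map along a component of $E$ is the order of its pointwise stabilizer. So the image of a component has multiplicity equal to the length of the $\gamma$-orbit of its general point.

If $E$ is smooth, then $\gamma$ is either a translation of order dividing $n$, or has a fixed point and order $2,3,4$ or $6$. These are cases (a) and (b).

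Let $\gamma$ be as in \eqref{eq:gamma}, with the plus sign. It maps $E_i$ to $E_{i+\nu}$ and multiplies the coordinate by $\alpha\beta^{-i-\nu}$. Put $e=\gcd(\nu,n)$ and $h=n/e$. The quotient is an $e$-gon, and $\gamma^h$ acts on $E_i$ as multiplication by $\lambda\kappa^i$, where
\[
\kappa=\beta^{-h},\qquad \lambda=\alpha^h\beta^{-\nu h(h+1)/2}.
\]
Both $\kappa$ and $\alpha^h$ are arbitrary in $\mu_e$. The other factor of $\lambda$ is $\pm1$, and is $1$ if $n$ is odd. The sign matters only if $n$ is even and $e$ is odd. In that case take $\nu=e$, so that the sign is $\beta^{n/2}$. It can be changed without changing $\kappa$, by altering the $2$-primary part of $\beta$. This is case (c).

With the minus sign, $\gamma$ sends the point $z_i$ of $E_i$ to the point $\alpha\beta^{i-\nu}/z_i$ of $E_{\nu-i}$. So $\gamma^2$ acts on $E_i$ by $\beta^{\nu-2i}$. The quotient is a chain, indexed by $2i-\nu\in\bZ/2n$ up to sign. This is case (d).
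\end{proof}

\subsection{Fibers over the smooth locus: preparation}
Over a smooth point outside $P$, the surface $X_0$ is either smooth over $S_0$ or the product of an $n$-gon and a disc. So assume that $p\in P$.

\begin{lemma}\label{lem:prep}
\begin{enumerate}
\item The singularities of $X_0$ are Du Val points, double normal crossings and pinch points. No double curve lies in $X_p$.
\item A $\bQ$-Cartier Weil divisor on $\cX$ which is Cartier outside $X_p$ is Cartier.
\item $\cR-nB$ is linearly equivalent to a divisor supported on $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S3), $X_0$ is Gorenstein and slc, and has no lc center in $X_p$. The only other Gorenstein slc singularities are simple elliptic points, cusps and degenerate cusps \cite[Theorem 4.21]{KSB88}, and each of these is an lc center. This proves (1).

By (1), $\cX$ has hypersurface singularities, and only finitely many of its singular points lie on $X_p$. The punctured germ of a three-dimensional hypersurface has no nontrivial finite \'etale cover \cite[X, Th\'eor\`eme 3.4]{SGA2}. So it has no nontrivial torsion line bundle, which proves (2).

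The sum of the points of $E[n]$ is zero, so $\cR-nB$ is trivial on the smooth fibers. A nonzero section of $f_*\cO(\cR-nB)$ then shows that $\cR-nB$ is linearly equivalent to a vertical divisor. Vertical prime divisors outside $X_0$ are principal, since the fibers there are integral. This proves (3).
\end{proof}

\subsection{Fibers over the smooth locus: smooth general fiber}

\begin{prop}\label{prop:kodaira}
Suppose that the general fiber over $S_0$ is smooth. Then $X_0$ is as in Theorem \ref{thm:main}(1), and carries a relatively ample line bundle $L_0$ of degree $n$ with the following property. The divisor $R_0$ is the zero locus of the Wronskian of a basis of $f_*L_0$, taken along the vector field dual to a generator of $\omega_{X_0/S_0}$. The divisor $F_0$ is $X_p$ multiplied by the Euler number of the Kodaira fiber.

Conversely, every such triple $(X_0,R_0,F_0)$ is the central fiber of a standard family. Up to base change, its Jacobian can be taken to be $y^2=x^3+(a_4+\alpha t)x+(a_6+\beta t)$, where $a_4(s),a_6(s)$ are the minimal Weierstrass coefficients of $X_0$ and $\alpha,\beta$ are general constants.
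\end{prop}

\begin{proof}
By Lemma \ref{lem:prep}(1), $X_0$ is Du Val. Its minimal resolution has trivial canonical class. So it is relatively minimal, and its fiber is not multiple, by Kodaira's canonical bundle formula. Since $X_0$ is irreducible, $\cR\sim nB$. By Lemma \ref{lem:prep}(2), $L=\cO(B)$ is a relatively ample line bundle.

By Kawamata--Viehweg vanishing, $f_*L$ is free of rank $n$ and commutes with base change. The Wronskian of a basis is a section of $L^n$ on the smooth locus of $f$. It extends to $\cX$, because the complement of that locus has codimension at least two. It cuts out the hyperflexes on each smooth fiber, and does not vanish identically on any integral fiber. Hence its divisor is $\cR$, and we restrict to $X_0$.

A generator of $\omega_{\cX/S}$ restricts to a generator on the minimal resolution of $X_0$. So the associated Weierstrass equation restricts to a minimal one on $S_0$. The order of its discriminant is the Euler number, which gives $F_0$.

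For the converse, note that a non-multiple fiber has a local section. By Sard's theorem, the stated deformation has smooth total space and at worst irreducible nodal fibers for $t\ne0$. After base change, resolve it simultaneously. Write the given nef line bundle as a combination of curves that are finite over $S_0$, and extend it by lifting their local equations. The relative ample model of the extension is crepant and satisfies (S3). By vanishing, its central fiber is $X_0$.
\end{proof}

\subsection{Fibers over the smooth locus: polygonal components}

\begin{prop}\label{prop:blocks}
If the general fiber over $S_0$ is an $n$-gon, then $X_0$ is as in Theorem \ref{thm:main}(2).
\end{prop}

\begin{proof}
\emph{Step 1: an $n$-th root of $\cR$.} Near a general point of $S_0$, the family is pulled back from the Tate curve by $\tau=t^m\cdot(\text{unit})$. After base change, $m$ is even. Let $\mathbf E_0,\dots,\mathbf E_{n-1}$ be the local components of $X_0$ there, and let $O\subset\cR$ be a section meeting $\mathbf E_0$. Comparing degrees on the components of the $n$-gon gives
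\begin{equation}\label{eq:root}
\cR\sim n\Big(nO-\sum_{i=0}^{n-1}\frac{m\,i(n-i)}2\,\mathbf E_i\Big).
\end{equation}
Also, $B-nO$ is linearly equivalent to an integral combination of the $\mathbf E_i$. Hence, after subtracting a multiple of $X_0$, the divisor in Lemma \ref{lem:prep}(3) has all its coefficients divisible by $n$. We obtain a Weil divisor $L$ on $\cX$ which differs from $B$ by components of $X_0$, satisfies $nL\sim\cR$, and near the general point of $S_0$ is equivalent to the bracket in \eqref{eq:root}.

The divisor $L$ is relatively ample, and has degree one on each component of the $n$-gon. At the node $xy=t^m$ between $\mathbf E_i$ and $\mathbf E_{i+1}$, its class in the local class group $\bZ/m$ is $\pm\frac m2(n-2i-1)$. By Lemma \ref{lem:prep}(2), $2L$ is Cartier, and $L$ is Cartier if $n$ is odd.

\emph{Step 2: monodromy.} By Lemma \ref{lem:prep}(1), the conductor $D$ is a smooth horizontal curve in the smooth locus of the normalization of $X_0$. Let $\Omega$ generate $\omega_{X_0}$; its residue generates $\omega_D$. Consider a component of $D$ with a coordinate $\sigma$ such that $s=\sigma^r$. Along it, the fiberwise residue of $\Omega/ds$ is a unit times $\sigma^{1-r}$.

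On an $n$-gon, the $2n$ residues of a generator of the dualizing sheaf are $\pm\rho$, with signs given by an orientation of the cycle. Thus $\rho^2$ is a single-valued function of $s$, of order $2(1-r)/r$. It follows that $r\in\{1,2\}$, and that $r$ is the same for all components of $D$. If $r=1$, the monodromy of the $n$-gon around $p$ is trivial. If $r=2$, then $\rho$ changes sign, so the monodromy is a reflection. These give the gluing patterns (A) and (D). A node fixed by the reflection gives a pinch point.

\emph{Step 3: the components.} Let $V$ be a component of the normalization, fibered in rational curves over its Stein factorization. The divisor $2L$ is ample and Cartier, of degree two on the fibers. So the special fiber of $V$ is either irreducible or has two reduced components. In the second case, $K_V$ has degree at least $-1$ on each component, as one sees on the minimal resolution. The two degrees add up to $-2$, so both are $-1$.

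In either case $-K_V\sim D|_V$ is relatively ample. It embeds $V$ as a conic bundle on which $D$ is the curve $z=0$. If $D|_V$ is \'etale over the base, the quadratic form restricts to $xy$ on $z=0$, and completing the product gives $\sA(k)$. If $D|_V$ is ramified, the equation can be written $x^2-sy^2=\beta(s)yz+\alpha(s)z^2$. When $\beta(0)\ne0$ this is a $\bP^1$-bundle with a smooth ramified bisection, that is, $\sD(0)$. Otherwise, completing the square gives $\sD(k)$ with $k\geq1$.

If $n$ is odd, then $L$ is Cartier of degree one. The special fiber is then integral, so $k=0$.
\end{proof}

We now write down all the corresponding threefolds.

\begin{construction}\label{con}
Let $S$ be a neighborhood of $p=(s_0,0)$ in the $(s,t)$-plane, with $s_0=1$ for type (A) and $s_0=0$ for type (D). Let $m>0$ be even, and put $N=nm/2$. Let $\cY$ be the double cover of $\bP^1_\sigma\times S$ given by
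\begin{equation}\label{eq:quartic}
w^2=(\sigma^2-s)^2-4t^N(b\sigma+c),\qquad b,c\in\cO_S .
\end{equation}
Up to a constant, its discriminant is $t^{2N}\big(s^2(c^2-sb^2)+O(t)\big)$, and the second factor defines $\Sigma$. We assume that $c^2-sb^2$ does not vanish identically on $S_0$. We also assume that over $t\ne0$ the total space is smooth, with at worst irreducible nodal fibers. For polynomial $b,c$, Sard's theorem shows that the last condition holds after adding general constant multiples of $t$ to $b$ and $c$.

\emph{Resolution.} The surface $Y_0$ consists of two $\bP^1$-bundles meeting along $\sigma^2=s$. Put $y,y'=\frac12(\sigma^2-s\pm w)$, so that $yy'=t^N(b\sigma+c)$. By the Morse lemma with parameters, near each node of $Y_0$ over $p$ the threefold becomes
\[
yy'=t^Nh(\sigma,t),\qquad h(\sigma,0)=b(\sigma^2,0)\,\sigma+c(\sigma^2,0).
\]
The orders of $h(\sigma,0)$ at these one or two points can be prescribed freely. After a base change, which multiplies $m$, the function $h$ is a unit times a product of distinct factors $\sigma-c_i(t)$. We call these the \emph{moving factors}.

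Order all the factors $P_1,P_2,\dots$ of $t^Nh$, and blow up the ideals $(y,P_1\cdots P_i)$. This gives a crepant resolution $\widetilde\cY$, with charts $y_iy_i'=P_i$. Its general fiber over $S_0$ is a $2N$-gon $\bigcup E_i$, in which $E_0$ and $E_N$ come from $Y_0$. The monodromy is trivial if $s_0=1$, and is $i\mapsto-i$ if $s_0=0$.

The $N$ factors $t$ leave $N+1$ gaps in the ordering, counting the two ends. These correspond to the successive components of $\widetilde Y_0$ from $E_0$ to $E_N$. A component that receives $k$ moving factors is a smooth ruled surface with anticanonical boundary, whose special fiber has $k+1$ components. It is thus the minimal resolution of $\sD(k)$ if $s_0=0$ and $i\in\{0,N\}$, and of $\sA(k)$ otherwise.

\emph{Contraction.} Choose $i_0\in\{0,m/2\}$. Call a component \emph{kept} if $i\equiv i_0 \pmod m$, and \emph{middle} if $i\equiv i_0+m/2\pmod m$. For a component $W$, let $\dist(W)$ be its distance to the kept components in the $2N$-gon. A \emph{transversal} to $W$ is a smooth surface germ transverse to the special fiber of $W$ at a general point. It is finite over $S$, so it is a divisor on $\widetilde\cY$.
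\begin{itemize}
\item If $n$ is odd, give no moving factors to the kept components. Let $B$ be the sum of one transversal to each kept component, and put $L=B$.
\item If $n$ is even, give all moving factors to the kept components. Let $B$ be the sum of one transversal to each middle component, and put $L=B+\frac12\sum_W\dist(W)\,W$.
\end{itemize}
The degree of $\sum v_WW$ on $E_i$ is the second difference $v_{i-1}-2v_i+v_{i+1}$. So $L$ has degree $1$ on the kept $E_i$, and degree $0$ on the others. For $n$ even, the components that are not kept are $\bP^1$-bundles, and on a kept component $L$ restricts to half the boundary. Thus in both cases $L$ is nef over $S$. Let $\cX$ be its relative ample model, and let $\cR$ be the hyperflex divisor of $B$.
\end{construction}

\begin{prop}\label{prop:models}
Construction \ref{con} produces standard families, and every surface in Theorem \ref{thm:main}(2) is the central fiber of one of them. Conversely, after base change, every standard family at a point $p\in P$ of a polygonal component arises from the construction.
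\end{prop}

\begin{proof}
Near a general point of $S_0$, the smooth locus of $\widetilde\cY\to S$ is a group scheme with component group $\bZ/nm$. We take the origin on $E_0$. The sum of the points of $B$ lies on the component
\[
ni_0+nm\tfrac{n-1}2\quad(n\text{ odd}),\qquad\qquad ni_0+nm\tfrac n2\quad(n\text{ even}).
\]
Both are congruent to $ni_0$. So the hyperflexes form $n^2$ disjoint sections, with $n$ of them on each kept $E_i$. Contracting the other $E_i$ gives the stable pointed model, which proves (S1).

As in Lemma \ref{lem:prep}(3), $\cR-nL$ is equivalent on $\widetilde\cY$ to a combination of components of $\widetilde Y_0$. It has degree zero on every $E_i$, so this combination is a multiple of $\widetilde Y_0$. Thus $\cR$ is $\bQ$-Cartier and relatively ample on $\cX$. On each resolved block, the special fiber has normal crossings and multiplicities at most $2$, and the boundary has degree at most $2$ over $S_0$ at each point. So $(\widetilde Y_0,\frac16\widetilde Y_p)$ is slc. Since $\widetilde\cY\to\cX$ is crepant, (S3) follows.

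The normalized components of $X_0$ are the kept blocks. For $n$ even their indices $k_i$ are arbitrary. In type (D), the choices $i_0=0$ and $i_0=m/2$ then give two $\sD$-blocks and two pinch points respectively. For $n$ odd, type (D) has one end of each kind. So all surfaces in the list occur.

For the converse, take $\cX$, $m$ and $L$ as in the proof of Proposition \ref{prop:blocks}. Along a normal crossing curve, $\cX$ has the form $yy'=t^mh$. At a pinch point, $T^1=\cO/(x,sy,y^2)$, so modulo $t^{m+1}$ the equation can be written $x^2-sy^2=\beta(t)y+\alpha(s,t)$. The discriminant $\beta^2-4s\alpha$ has order exactly $m$ in $t$. Hence $t^{m/2}\mid\beta$ and $t^m\mid\alpha$. Blowing up $(x,y,t^{m/2})$ is crepant, and replaces the pinch point by a block $\sD(k)$ attached along a normal crossing curve.

Resolve the normal crossing curves as in the construction, with a factor $t$ first and last, and resolve the Du Val points simultaneously. We obtain a smooth crepant model $\widetilde\cX$, whose general fiber over $S_0$ is a $2N$-gon with $2N=nm$. Choose two opposite components: the two ends in type (D), and in type (A) a pair that includes a component of $X_0$. Choose sections $O,O'$ through reduced fiber components of these two.

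By the residue theorem there is a function $\sigma$ with simple poles along $O$ and $O'$. It presents the ample model $\cY$ of $O+O'$ as $w^2=Q(\sigma)$, with $Q$ a monic quartic. The general fiber of $\cY$ over $S_0$ is a $2$-gon, with two nodes of thickness $N$. So after translating $\sigma$ we have $Q=(\sigma^2-a)^2-4t^N(b\sigma+c)$. Since $Y_0$ has no lc center over $p$, the function $a|_{S_0}$ has at most a simple zero. After changing $s$ or rescaling $\sigma$, we obtain \eqref{eq:quartic}.

Crepant resolutions of $\cY$ are connected by flops \cite[\S6.4]{KM98}, and a flop of an ordered resolution exchanges two adjacent factors. So $\widetilde\cX$ is an ordered resolution. Declare the components that come from $X_0$ to be kept.

If $n$ is odd, the kept components are $\bP^1$-bundles. If $n$ is even, then by \eqref{eq:root} the pullback of $L$ has coefficient $\frac12\dist(W)$ modulo $\bZ$ along $W$. It therefore has non-integral degree on every $(-1)$-curve in a fiber of $W$. Such a curve is not contracted in $\cX$, so $W$ is kept. In both cases the moving factors are placed as the construction requires.

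Let $B'$ and $L'$ be the divisors given by the construction. The difference $L-L'$ is integral, and by Step 3 of Proposition \ref{prop:blocks} it has degree zero on all curves over $p$. By the exponential sequence, $L-L'\sim nM$ for a divisor $M$. Over $t\neq0$, translation by $M$ identifies the hyperflex divisors of $B'$ and $B$. Hence the two standard families are isomorphic.
\end{proof}

\section{The boundary of the moduli stack}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to check that $\epsilon_1$ and $\epsilon_2$ can be chosen independently of the family. General results of this kind are in \cite{Bir22}; in our case there is a short direct argument.

\begin{lemma}\label{lem:ksba}
Let $\epsilon_2>0$ satisfy $144d\,\epsilon_2\le1$, and let $\epsilon_1>0$ be small in terms of $n,g,d,\epsilon_2$. If $(X,R,F)$ is the central fiber of a proper standard family and is stable, then $(X,\epsilon_1R+\epsilon_2F)$ is KSBA-stable.
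\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $n,g,d$. By \eqref{eq:cbf}, $K_X+\epsilon_2F$ is the pullback of a class of degree at least $\min(\frac1{12},\epsilon_2)$ on each component of $C$. Each component meets $\Sigma$ or has $(K_S+\frac1{12}H)$-degree at least $\frac1{12}$, so the number of components is bounded. The number $(K_X+R)\cdot R$ is bounded, since it can be computed on $X_t$.

Write $R=R^h+R^v$ for the horizontal and vertical parts. The divisor $R^h$ is reduced, and $R^v$ lies over $P$. Let $D$ be the conductor on the normalization of $X$. For a component $T$ of $R^h$, adjunction gives
\begin{equation}\label{eq:adj}
R\cdot T\ \ge\ T^2\ \ge\ -2-K_X\cdot T+D\cdot T .
\end{equation}
Summing over $T$ shows that $D\cdot R^h+R\cdot R^v$ is bounded. Over $P$, the divisor $R\sim nL$ is Cartier and relatively ample. So the multiplicities of $R^v$ are bounded.

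It follows that $R$ meets $D$ with bounded multiplicity over $P$. The Du Val points have Milnor number at most $b_2(X_t)$, and $R^h$ has degree $n^2$ over $C$. So the pullback of $R$ to their minimal resolutions also has bounded multiplicities. Away from $P$, the pair $(X,R)$ is slc by (S1) and (S2). Therefore $(X,2\epsilon_1R)$ is slc for uniformly small $\epsilon_1$. By (S3), so is $(X,2\epsilon_2F)$. By convexity, $(X,\epsilon_1R+\epsilon_2F)$ is slc.

The divisor $A=K_X+\epsilon_2F+\epsilon_1R$ is positive on vertical curves, and on horizontal curves outside $R$. By \eqref{eq:adj}, it is positive on the remaining curves for uniformly small $\epsilon_1$. On each component of $X$, it is numerically equivalent to a nonzero effective divisor. So $A$ is ample by Nakai's criterion.
\end{proof}

A point of $\Mb_{n,g,d}$ is the limit of a one-parameter family of elliptic surfaces of degree $n$. By Propositions \ref{prop:base} and \ref{prop:extend}, this family extends to a standard family with stable central fiber. By Lemma \ref{lem:ksba} and uniqueness of KSBA limits, that central fiber is the given point. Theorem \ref{thm:main} now follows from Propositions \ref{prop:nodes}, \ref{prop:kodaira} and \ref{prop:blocks}. \qed

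\subsection{Proof of Theorem \ref{thm:global}}
Over a general point of a polygonal branch, a standard family has equations $x_iy_i=t^m\delta_i$ at the $n$ nodes of the fiber, where the $\delta_i$ are units. Their restrictions to $t=0$ define a section of $f_*T^1_{X_0}$ on the punctured branch. We call it the \emph{leading term} of the family. It is unchanged by base change.

\begin{defn}\label{def:dss}
Let $f\colon X\to C$ be a proper morphism to a connected projective nodal curve, and let $R,F$ be divisors on $X$. The triple is \emph{locally standard} if, over a neighborhood of each $p\in C$, it is the central fiber of a standard family.

Call the nodes and the points under $F$ \emph{special}, and let $G^\circ$ be their complement in a component $G$. The triple is \emph{d-semistable} if each polygonal $G$ carries a section $\delta_G$ of $f_*T^1_X$ over $G^\circ$ with the following property. For each $p\in C$, the local standard family can be chosen so that, on each polygonal branch through $p$, its leading term is $\delta_G$ times a function which is holomorphic and nonzero at $p$.
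\end{defn}

The central fiber of a proper standard family has both properties. This proves the first assertion of Theorem \ref{thm:global}. For the converse, we glue the local families into a proper one.

Let $G$ be isotrivial. Over $G^\circ$, consider the isomorphisms of the marked fibers with $(E,E[n])$. In the polygonal case, require them to match the line spanned by $\delta_G$ with the line of the Tate curve. By \S\ref{sec:N}, they form a $\Gamma$-torsor. Let $N_G$ be the flat unitary line bundle associated with the character of $\tau$. For $U\subset G^\circ$, a section $\tau$ of $N_G$ on $U\times\Delta$ which vanishes at $t=0$ defines a deformation of $(X,R)|_U$, pulled back from $\cN$.

Along a punctured branch at a special point $p$, each local family has this form, with
\[
\tau=t^m\big(\varphi(s)+O(t)\big),\qquad |\varphi|\asymp|s|^{w_p}.
\]
The order $w_p$ is rational, because a power of $\varphi$ is, up to a constant, the leading coefficient of the meromorphic function $j-j_0$ or $1/j$. Its class modulo $\bZ$ is determined by the monodromy of $N_G$ at $p$. In the polygonal case, $\varphi$ is the leading term.

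\emph{Step 1: matching the orders.} Let $Z$ be a connected component of the union of the isotrivial components. By assumption it is a tree of smooth rational curves, and $j$ has a single value $j_0$ on it. We will choose the local families, together with integers $m_G>0$ and sections $\varphi_G\ne0$ of $N_G$ over $G^\circ$. They will satisfy $m=m_G$ and $w_p=\ord_p\varphi_G$ at every special point $p$ of every $G\subset Z$.

At a node between two components $G,G'$ of $Z$, we use
\[
\tau=t^{m_G}u^a=t^{m_G+a\ell}v^{-a}\qquad\text{on } uv=t^\ell .
\]
Equivariance fixes the integer $a$ only modulo $r$, and $\ell>0$ is free. The two orders are $a/r$ and $-a/r$. The central fiber does not depend on these choices.

If $j_0=\infty$, take $\varphi_G=\delta_G$. At a node of $Z$ the given $\tau$ vanishes only on the central fiber, so it is a monomial times a unit; we use the same $a$. At the other special points we keep the given families.

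Suppose that $j_0\ne\infty$. At the smooth special points, use the families of Proposition \ref{prop:kodaira}. The fibers there are additive, so $a_4$ and $a_6$ vanish at $p$. The leading coefficient of $j-j_0$ is a multiple of $a_6^{-2}$ if $j_0=0$, a multiple of $a_4^{-3}$ if $j_0=1728$, and has order $-3$ otherwise. Thus $w_p<0$.

At a node where $Z$ meets a non-isotrivial branch with coordinate $u$, take $\tau$ to be the function of $u$ given on that branch. Substituting $u=t^\ell/v$ shows that again $w_p<0$.

For each $G$, the sum $\sum_{p\in G}w_p$ is an integer. Choose a root of the tree $Z$. Working inward from the leaves, choose the integers $a$ so that this sum vanishes on every component other than the root. The contributions of the nodes of $Z$ cancel in pairs, so the sum on the root is at most $0$. Since $G\simeq\bP^1$, a holomorphic section $\varphi_G$ with the prescribed orders now exists on each $G$. It may have zeros in $G^\circ$, which is harmless because $j_0\neq\infty$.

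In both cases, the equations $m_{G'}=m_G+a\ell$ have a positive solution, because $Z$ is a tree. Multiply all $m_G$ and $\ell$ by a sufficiently divisible integer. A base change of each remaining local family then gives $m=m_G$.

\emph{Step 2: smoothing a neighborhood of $Z$.} Remove small discs around the special points of each $G\subset Z$. On the product of the rest with $\Delta$, take the family $\tau=t^{m_G}\varphi_G$.

Near an annulus around a special point, the local family has $\tau=t^{m_G}\varphi_G\,h$, where $h$ is a unit of winding number zero. So the two families are identified by the map $(s,t)\mapsto(s,t\,h^{1/m_G})$, which is the identity on the central fiber. Gluing in this way, we obtain a surface containing $Z$ and the germs of the adjacent branches, with a family over it. However, the functions $t$ have not been glued.

To repair this, close up each adjacent branch to a $\bP^1$, by attaching the product of a disc and $\Delta$ compatibly with the local function $t$. The resulting surface contains a nodal curve $\overline Z$ of genus zero as a Cartier divisor. Its normal bundle has transition functions of winding number zero, so it is trivial. Since $H^1(\cO_{\overline Z})=0$ and $h^0(\cO_{\overline Z})=1$, the Douady space is a smooth curve at $[\overline Z]$.

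A nonzero tangent vector to this curve is a nowhere vanishing section of the normal bundle. Hence the universal family maps isomorphically onto a neighborhood of $\overline Z$. This gives a function on that neighborhood which is a unit multiple of $t$ on each piece. Take it as the new $t$, and discard the attached discs. We have constructed a standard family over a neighborhood of $Z$.

\emph{Step 3: the other components.} On a non-isotrivial component, take the product family away from small discs around the special points. Choose annuli around these points on which $j$ is \'etale and avoids $0,1728,\infty$. On such an annulus the map to $\cN$ is \'etale. So in the local coordinates $(j,t)$, any standard family is canonically a product there.

All the pieces therefore glue compatibly with $t$. The result is a proper standard family with central fiber $(X,R,F)$. Its other fibers are elliptic surfaces of degree $n$, by \S\ref{sec:N}. By Lemma \ref{lem:ksba} it is a KSBA-stable family. This proves the converse.

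\emph{A counterexample in positive genus.} Take an elliptic surface of degree $n$ over $\bP^1$ with $d\ge2$, and a general point $p\in\bP^1$. Attach a smooth curve $C'$ of genus $g\ge1$ at $p$, and put the constant family over $C'$. The result is stable and locally standard, and has no polygonal component.

Suppose that it were a limit. Then $j$ would be a morphism near $C'$ on the total space $S$. Let $U$ be a small disc around $j(p)$. The connected component of $j^{-1}(U)\cap S_t$ which specializes to a neighborhood of $C'$ would have genus $g$, and would map properly to $U$ with degree one. This is impossible. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We first realize the Jacobian, using the case $n=1$ of the gluing above, and then twist it.

A \emph{cap} is a minimal Weierstrass surface over $\bP^1$ with $\deg j>24$, which has a fiber of type $\mathrm{II}$, a fiber of type $\mathrm I_2$, and one further marked fiber. The Kodaira type of the marked fiber can be prescribed, together with any compatible $j$-invariant. To obtain such a cap, take general coefficients of large degree with given jets at three points.

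\emph{Step 1: the Jacobian.} We choose a base curve of genus zero, a surface over it, and a point $p$, as follows. When a marked point becomes a node, its fiber is replaced by the twisted fiber of (S2).
\begin{itemize}
\item For case (1), take one cap whose marked fiber has the required Kodaira type. At the marked point $p$, use the Jacobian of the family in Proposition \ref{prop:kodaira}.
\item For (3a) and (3b), let $\bar\gamma\in\Aut(E,0)$ be the image of the required $\gamma\in\Gamma$. Join two caps at a node $p$, with marked fibers of monodromy $\bar\gamma$ and $\bar\gamma^{-1}$. The node is standard, with $\tau$ the sum of the functions of $u$ and $v$ given on the two branches.
\item For (3c) and (3d), write $\beta=e^{2\pi ik/n}$ with $k>0$. Join two caps by a polygonal $\bP^1$. Both marked fibers have type $\mathrm I_k$ if the sign in \eqref{eq:gamma} is plus, and type $\mathrm I_k^*$ if it is minus. Let $p$ be one of the two nodes. Put $2k$ further special points on the $\bP^1$, each with local family the Tate curve of period $ts$.
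\item For case (2), again join two caps by a polygonal $\bP^1$. At a third point $p$ of it, use the Weierstrass model of the Jacobian of the family in Construction \ref{con}. Let $w_p$ be its order, and choose $k>0$ with $2k>w_p$. The marked fibers are $\mathrm I_k,\mathrm I_k$ in type (A), and $\mathrm I_k,\mathrm I_k^*$ in type (D). Add $2k-w_p$ further special points as in the previous case.
\end{itemize}

In the last two cases, the family over the rest of the $\bP^1$ is a constant nodal cubic. If two points have monodromy $-1$, it is twisted by the double cover branched at them. For $n=1$ the bundle $N_G$ is trivial. The two nodes have order $-k$ and each further point has order $1$. So the orders add up to zero, and d-semistability holds.

All these surfaces are stable. The proof of Theorem \ref{thm:global} gives a proper standard family $\cJ\to S$ of degree one. At a smooth point $p$, its germ is the chosen one, up to base change and multiplication of $t$ by a unit.

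\emph{Step 2: the twist.} Let $U_t\subset S_t$ be the closed disc or annulus cut out by a small ball around $p$. The required local model of degree $n$ is the twist of $\cJ$ by a $\cJ[n]$-torsor on $\bigcup_{t\ne0}U_t$. At a node, we choose this torsor so that the monodromy in $\Gamma$ is $\gamma$. This is possible because the image of $\gamma$ modulo translations is already correct.

Let $U'_t$ be a closed disc around the two nodal fibers into which one $\mathrm I_2$ fiber splits. They have the same vanishing cycle, so $H^1(U_t',J_t[n])\simeq\bZ/n$. Choose a generator.

The obstruction to extending both torsors to $S_t$ lies in $H^2_c\big(S_t\setminus(U_t\cup U'_t),J_t[n]\big)$. This group is the sum, over the connected components of the complement, of the coinvariants of the monodromy on $(\bZ/n)^2$. Each component contains a loop with the monodromy $M$ of a type $\mathrm{II}$ fiber, and $\det(M-1)=1$. So the obstruction group vanishes.

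The extensions form a finite set which is locally constant in $t$. After base change we may therefore choose one over all of $S\setminus S_0$. Twist $\cJ$ by it. Finite covers of $S\setminus(S_0\cup\Sigma)$ extend over $S$, so the twisted family has a projective extension over $\Delta$. By Proposition \ref{prop:extend} it extends to a standard family over $S$, and by \eqref{eq:cbf} its central fiber is stable. By uniqueness of standard extensions, it has the required form at $p$.

\emph{Step 3: multisections.} The torsor has order $n$, because of its restriction to $U'_t$. It deforms along with $J_t$. Since $d\ge3$, a very general Weierstrass surface over $\bP^1$ with this value of $d$ has Picard number two \cite{Cox90}, and hence no nonzero section. For such a Jacobian, the Kummer sequence shows that the generic fiber of the twist has order $n$ in the Weil--Ch\^atelet group. So every multisection has degree divisible by $n$. \qed

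\end{document}
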